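\documentclass[conference,compsoc,10pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tk}{\mathbb{T}_k}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathsf{id}}
\newcommand{\isoK}{\cong_{\mathcal{K}}}
\newcommand{\Cm}{C^{k}_{-}}
\newcommand{\eqC}{\equiv^{C^{k}}}
\newcommand{\eqCm}{\equiv^{C^{k}_{-}}}
\newcommand{\pos}[1]{\langle #1 \rangle}
\newcommand{\IFF}{\;\Longleftrightarrow\;}

\begin{document}

\title{The Pebbling Comonad and Counting Logic:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky, Dawar and Wang showed that two finite structures are isomorphic in the co-Kleisli category of the $k$-pebbling comonad exactly when they satisfy the same sentences of $k$-variable counting logic. The known proof passes through Hella's bijection game and needs a relation symbol for equality in the signature. That symbol is removed by a later theorem of Dawar, Jakl and Reggio, obtained by counting homomorphisms. We give a short, self-contained proof which uses neither games nor homomorphism counts. One construction yields:
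\begin{itemize}
\item the isomorphism theorem, with or without the extra symbol;
\item the elimination of equality from equivalence in $k$-variable counting logic.
\end{itemize}
The construction matches elements according to their equality-free types, beginning with the elements that already carry pebbles.
\end{abstract}

\section{Introduction}

The logic $C^k$, with $k$ variables and counting quantifiers, provides one of the standard approximations to isomorphism of finite structures \cite{IL,CFI,Otto}. Abramsky, Dawar and Wang \cite{ADW} found a category in which this approximation is itself isomorphism. They unfold a structure $A$ into a structure $\Tk A$ of pebble plays, and take the morphisms from $A$ to $B$ to be the homomorphisms $\Tk A \to B$. With $\isoK$ denoting isomorphism in this category, their central result reads as follows.

\begin{theorem}[{\cite[Theorem~18]{ADW}}]
\label{main}
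Finite structures $A$ and $B$ satisfy $A \isoK B$ if and only if $A \eqC B$.
\end{theorem}

The known route to this statement has three stages.
\begin{enumerate}
\item Isomorphisms are translated to and from winning strategies in a bijection game \cite{ADW,AS}.
\item Hella's theorem \cite{Hella} relates that game to $C^k$.
\item The first stage requires the expansions $A^I$, $B^I$ of the structures by a symbol $I$ for the identity relation (see \cite[Section~2]{OD}). To reach the statement for $A$ and $B$ themselves, one uses the equality elimination theorem of Dawar, Jakl and Reggio \cite[Theorem~32]{DJR}. They derive it from a Lov\'asz-type homomorphism counting theorem for categories of coalgebras.
\end{enumerate}

We replace all three stages by one induction on formulas and one recursion on plays. The induction shows that $A \isoK B$ implies equivalence for sentences without equality. The recursion starts from this weak equivalence and builds an isomorphism of the strong kind, $A^I \isoK B^I$. Each step of the recursion needs a type-preserving bijection $A \to B$, and we observe that this bijection can be prescribed on the pebbled elements. Equality is then preserved automatically.

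Section~2 recalls the comonad. Section~3 describes its morphisms by atomic formulas, and recovers in passing the correspondence in \cite{ADW} between morphisms and winning strategies. Section~4 proves Theorem~\ref{main}. Section~5 extends the argument to infinite structures, and Section~6 discusses related work. None of the proofs relies on a quoted result.

\subsection*{Notation and Background}

Fix $k \geq 1$ and a finite relational signature $\sigma$, and put $[k] = \{1,\ldots,k\}$. The formulas of $C^k$ use the variables $x_1,\ldots,x_k$. They are built from $\top$, relational atoms $R(x_{p_1},\ldots,x_{p_m})$ and equalities $x_p = x_q$ by means of $\neg$, $\wedge$ and the quantifiers $\exists^{\geq n} x_p$. The formulas without equality make up $\Cm$. Agreement on the sentences of these logics is written $\eqC$ and $\eqCm$ respectively.

An \emph{assignment} in $A$ is a partial function $\alpha$ from $[k]$ to $A$, giving $x_p$ the value $\alpha(p)$. We evaluate a formula at $\alpha$ only if all its free variables have values. The function $\alpha[p \mapsto a]$ sends $p$ to $a$ and otherwise agrees with $\alpha$.

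The structure $A^I$ expands $A$ by interpreting a new binary symbol $I$ as the identity. Thus $\Cm$ over $A^I$ is just $C^k$ over $A$.

\section{The Pebbling Comonad}

The definitions in this section come from \cite{ADW}. A \emph{play} in $A$ is a finite sequence of moves $(p,a) \in [k] \times A$, read as ``put pebble $p$ on $a$''. The empty play is $[\,]$, and $s(p,a)$ is $s$ followed by one more move. If pebble $p$ occurs in $s$, let $s|p$ be the prefix of $s$ that ends with the last move of $p$.

The universe of $\Tk A$ is the set of non-empty plays. The map $\ep_A : \Tk A \to A$ returns the element in the last move. For an $m$-ary $R \in \sigma$, the relation $R^{\Tk A}$ consists of all tuples
\[ (s|p_1, \ldots, s|p_m) \]
whose image under $\ep_A$ lies in $R^A$. In \cite{ADW} the play $s$ is the longest entry of the tuple. This gives the same relation, since $s$ can be cut back to that entry.

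\subsection{The Co-Kleisli Category}

Any function $f : \Tk A \to B$ induces a map $f^*$ from plays in $A$ to plays in $B$:
\[ f^*[\,] = [\,], \qquad f^*(s(p,a)) = (f^*s)\bigl(p, f(s(p,a))\bigr). \]
For all functions $f : \Tk A \to B$ and $g : \Tk B \to C$, induction on the length of a play gives the comonad laws
\begin{equation}
\label{laws}
\ep_A^* = \id, \quad \ep_B \circ f^* = f, \quad (g \circ f^*)^* = g^* \circ f^* .
\end{equation}
A \emph{co-Kleisli morphism} from $A$ to $B$ is a homomorphism $\Tk A \to B$. Composition is $g \circ f^*$, and the identities are the maps $\ep_A$. So $A \isoK B$ means that there are homomorphisms $f : \Tk A \to B$ and $g : \Tk B \to A$ with $g \circ f^* = \ep_A$ and $f \circ g^* = \ep_B$. By (\ref{laws}), these two equations say exactly that $f^*$ and $g^*$ are mutually inverse.

\section{Positions and strategies}

The \emph{position} after a play $s$ is the assignment $\pos{s}$ given by $\pos{s}(p) = \ep_A(s|p)$. From the definitions,
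\[ \pos{s(p,a)} = \pos{s}[p \mapsto a], \qquad \pos{f^*s}(p) = f(s|p). \]

\begin{proposition}
\label{atoms}
A function $f : \Tk A \to B$ is a homomorphism if and only if, for every play $s$, each relational atom true at $\pos{s}$ is true at $\pos{f^*s}$.
\end{proposition}
\begin{proof}
The tuple $(s|p_1,\ldots,s|p_m)$ lies in $R^{\Tk A}$ iff the atom $R(x_{p_1},\ldots,x_{p_m})$ is true at $\pos{s}$. Its image under $f$ lies in $R^B$ iff the same atom is true at $\pos{f^*s}$.
\end{proof}

This is all that Section~4 needs. We pause to note that it also gives the other basic theorem of \cite{ADW}, on the existential $k$-pebble game of Kolaitis and Vardi \cite{KV}.

A strategy for Duplicator in that game is a function $f : \Tk A \to B$, giving her answer to each sequence of Spoiler's moves. After the play $s$, the \emph{configuration} is $(\pos{s},\pos{f^*s})$. The strategy \emph{wins} if $\pos{s}(p) \mapsto \pos{f^*s}(p)$ is always a well-defined partial homomorphism. It is \emph{positional} if each answer depends only on the current configuration and Spoiler's move. For finite $A$ and $B$, a positional strategy is thus a deterministic finite-state transducer.

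\begin{theorem}[{\cite[Theorem~13]{ADW}}]
For structures $A$ and $B$, these conditions are equivalent:
\begin{enumerate}
\item Duplicator wins the existential $k$-pebble game from $A$ to $B$.
\item There is a homomorphism $\Tk (A^I) \to B^I$.
\item There is a positional homomorphism $\Tk (A^I) \to B^I$.
\end{enumerate}
\end{theorem}
\begin{proof}
The winning condition says that all atoms, including equalities, are preserved from $\pos{s}$ to $\pos{f^*s}$. By Proposition~\ref{atoms} over $\sigma \cup \{I\}$, the winning strategies are therefore exactly the homomorphisms in (2).

It remains to make a winning strategy $f$ positional. For each configuration $\gamma$ that $f$ reaches, choose a play $s_\gamma$ reaching it. At $\gamma$, answer the move $(p,a)$ with $f(s_\gamma(p,a))$. This leads to the configuration that $f$ reaches after $s_\gamma(p,a)$. The new strategy thus visits only configurations reached by $f$, and so it wins.
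\end{proof}

\section{Equivalences}

\subsection{From isomorphism to equivalence}

\begin{proposition}
\label{sound}
If $A \isoK B$, then $A \eqCm B$.
\end{proposition}
\begin{proof}
Let $f$ and $g$ be inverse co-Kleisli morphisms. We show by induction on $\varphi \in \Cm$ that
\[ \pos{s} \models \varphi \IFF \pos{f^*s} \models \varphi \]
for all plays $s$ that give values to the free variables of $\varphi$. The case $s = [\,]$ is the proposition.

For atoms, apply Proposition~\ref{atoms} to $f$ at $s$ and to $g$ at $f^*s$. The connectives are immediate. For $\exists^{\geq n} x_p\, \psi$, note that $f^*$ and $g^*$ restrict to inverse bijections between the plays $s(p,a)$, $a \in A$, and the plays $(f^*s)(p,b)$, $b \in B$. By the induction hypothesis, $\psi$ has equally many witnesses on the two sides.
\end{proof}

This induction does not extend to equality atoms. Take $k \geq 2$ and $A = B = \{0,1\}$ with all relations empty, and let $f(s) = \ep_A(s) + |s| \bmod 2$, where $|s|$ is the length of $s$. Then $f$ is its own co-Kleisli inverse, yet
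\[ f^*[(1,0),(2,0)] = [(1,1),(2,0)]. \]
This is why the passage from isomorphisms to partial isomorphisms in \cite[Theorem~15]{ADW} needs the symbol $I$. We shall build a new isomorphism which does respect equality.

\subsection{From equivalence to isomorphism}

For assignments $\alpha$ and $\beta$, each in $A$ or in $B$, write $\alpha \sim \beta$ if they have the same domain and satisfy the same formulas of $\Cm$. Write $\alpha \approx \beta$ if, in addition, they satisfy the same atoms $x_q = x_r$.

As usual, one can substitute variables for variables without leaving the logic. Hence, for every function $\tau : [k] \to [k]$,
\begin{equation}
\label{subst}
\alpha \sim \beta \;\Longrightarrow\; \alpha \circ \tau \sim \beta \circ \tau .
\end{equation}
In detail, define $\varphi^\tau$ by changing each $x_p$ to $x_{\tau(p)}$ in atoms, commuting with the connectives, and setting
\[ (\exists^{\geq n} x_p\, \psi)^\tau = \exists^{\geq n} x_r\, \psi^{\tau[p \mapsto r]}, \]
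where $r \in [k]$ lies outside $\tau([k] \setminus \{p\})$, a set of size less than $k$. This choice gives $\alpha[r \mapsto a] \circ \tau[p \mapsto r] = (\alpha \circ \tau)[p \mapsto a]$. By induction, $\alpha \models \varphi^\tau$ iff $\alpha \circ \tau \models \varphi$, and (\ref{subst}) follows.

The next proposition is the key step.

\begin{proposition}
\label{match}
Let $\alpha \approx \beta$ be assignments in finite structures $A$ and $B$ respectively, and let $p \in [k]$. There is a bijection $h : A \to B$ such that
\[ \alpha[p \mapsto a] \approx \beta[p \mapsto h(a)] \quad \text{for all } a \in A. \]
\end{proposition}
\begin{proof}
Colour each $a \in A$ by the $\sim$-class of $\alpha[p \mapsto a]$, and each $b \in B$ by the $\sim$-class of $\beta[p \mapsto b]$.

\emph{Each colour $c$ occurs equally often in $A$ and in $B$.} For each of the finitely many other colours, choose a formula of $\Cm$ that is false there and true at $c$. The conjunction $\chi$ of these formulas picks out the elements of colour $c$ in both structures. Now $\alpha$ and $\beta$ agree on $\exists^{\geq n} x_p\, \chi$ for every $n$.

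\emph{The pebbled elements $\alpha(q)$ and $\beta(q)$ have the same colour.} This says that $\alpha[p \mapsto \alpha(q)] \sim \beta[p \mapsto \beta(q)]$, which is (\ref{subst}) for $\tau = \id[p \mapsto q]$.

Since $\alpha$ and $\beta$ satisfy the same equalities, $\alpha(q) \mapsto \beta(q)$ is a well-defined partial injection, and we have just seen that it preserves colours. Extend it, one colour at a time, to a colour-preserving bijection $h : A \to B$. Then $\alpha[p \mapsto a] \sim \beta[p \mapsto h(a)]$ for all $a$. These two assignments also satisfy the same equalities, because the second is the first followed by the injection $h$.
\end{proof}

\begin{proposition}
\label{complete}
If $A$ and $B$ are finite and $A \eqCm B$, then $A^I \isoK B^I$.
\end{proposition}
\begin{proof}
We define $f : \Tk A \to B$ by recursion on plays, maintaining
\[ \pos{s} \approx \pos{f^*s}. \]
For $s = [\,]$ this is the hypothesis. Given $s$ and $p$, take a bijection $h$ from Proposition~\ref{match} for $\pos{s}$, $\pos{f^*s}$ and $p$. Put $f(s(p,a)) = h(a)$ for all $a \in A$. This preserves the invariant.

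The map $f^*$ sends the one-move extensions of each play $s$ bijectively onto those of $f^*s$. By induction on length, $f^*$ is a bijection. Put $g = \ep_A \circ (f^*)^{-1}$. Then $g^* \circ f^* = \id$ by (\ref{laws}), so $g^*$ is the inverse of $f^*$.

By the invariant, plays that correspond under $f^*$ and $g^*$ have positions satisfying the same atoms, including equalities. Proposition~\ref{atoms} now shows that $f$ and $g$ are both homomorphisms over $\sigma \cup \{I\}$.
\end{proof}

\subsection{Counting logic equivalence}

Theorem~\ref{main} is the equivalence of (1) and (4) below.

\begin{theorem}
\label{four}
For finite structures $A$ and $B$, these conditions are equivalent:
\begin{enumerate}
\item $A \isoK B$.
\item $A \eqCm B$.
\item $A^I \isoK B^I$.
\item $A \eqC B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{sound} gives $(1) \Rightarrow (2)$ and, applied over $\sigma \cup \{I\}$, also $(3) \Rightarrow (4)$. Proposition~\ref{complete} gives $(2) \Rightarrow (3)$. Forgetting $I$ gives $(3) \Rightarrow (1)$, and $(4) \Rightarrow (2)$ holds because $\Cm \subseteq C^k$.
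\end{proof}

\section{Finite and infinite}

Finiteness of the structures was used only in Proposition~\ref{match}, and it can be traded for a larger logic.

\begin{corollary}
Theorem~\ref{four} holds for arbitrary structures if both logics allow conjunctions of arbitrary sets of formulas and quantifiers $\exists^{\geq \kappa}$ for all cardinals $\kappa$. In particular, $A \isoK B$ iff $A^I \isoK B^I$, for structures of any size.
\end{corollary}
\begin{proof}
The inductions on formulas go through for the new conjunctions and quantifiers. In Proposition~\ref{match}, the conjunction $\chi$ may now be infinite, and the formulas $\exists^{\geq \kappa} x_p\, \chi$ show that each colour has the same cardinality in $A$ and in $B$. This remains true after the same finite number of pebbled elements is removed from each side, so $h$ exists as before. The remaining steps are unchanged.
\end{proof}

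\section{Conclusions}

The comonad, the symbol $I$, the reading of morphisms as strategies and the isomorphism theorem are due to Abramsky, Dawar and Wang \cite{ADW}. Abramsky and Shah \cite{AS} treat them uniformly for several games, and \cite{AR} surveys the subject. The equivalence of (2) and (4) in Theorem~\ref{four} is due to Dawar, Jakl and Reggio \cite{DJR}.

Several of our ingredients are classical. The induction in Proposition~\ref{sound} and the counting of types by isolating formulas are the usual arguments behind games for counting logic \cite{IL,CFI,Hella,Otto}, applied here directly to plays. Closure under substitution is folklore. For one-sided games, Abramsky and Shah \cite{AS} handle equality by having Duplicator repeat her answer whenever Spoiler repeats an element.

The step added here, in Proposition~\ref{match}, is that such repetition is compatible with bijectivity. The repeated answers respect equality-free types, so they use up equally many elements of each type on the two sides. As a result, the argument that ordinarily proves one half of Hella's theorem also eliminates equality. The bijection game, coalgebras and homomorphism counts all drop out of the proof of Theorem~\ref{main}.

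The added step depends on closure of the logic under identification of variables. It would be interesting to know for which other game comonads this property is enough to remove $I$ from the isomorphism theorem.

\begin{thebibliography}{10}

\bibitem{ADW}
S.~Abramsky, A.~Dawar, and P.~Wang, ``The pebbling comonad in finite model theory,'' in \emph{Proc.\ LICS}, 2017, pp.~1--12. arXiv:1704.05124.

\bibitem{AR}
S.~Abramsky and L.~Reggio, ``An invitation to game comonads,'' 2024. arXiv:2407.00606.

\bibitem{AS}
S.~Abramsky and N.~Shah, ``Relating structure and power: Comonadic semantics for computational resources,'' \emph{Journal of Logic and Computation}, vol.~31, no.~6, pp.~1390--1428, 2021. arXiv:2010.06496.

\bibitem{CFI}
J.-Y. Cai, M.~F\"urer, and N.~Immerman, ``An optimal lower bound on the number of variables for graph identification,'' \emph{Combinatorica}, vol.~12, no.~4, pp.~389--410, 1992.

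\bibitem{DJR}
A.~Dawar, T.~Jakl, and L.~Reggio, ``Lov\'asz-type theorems and game comonads,'' in \emph{Proc.\ LICS}, 2021, pp.~1--13. arXiv:2105.03274.

\bibitem{Hella}
L.~Hella, ``Logical hierarchies in PTIME,'' \emph{Information and Computation}, vol.~129, no.~1, pp.~1--19, 1996.

\bibitem{IL}
N.~Immerman and E.~Lander, ``Describing graphs: A first-order approach to graph canonization,'' in \emph{Complexity Theory Retrospective}. Springer, 1990, pp.~59--81.

\bibitem{KV}
P.~G. Kolaitis and M.~Y. Vardi, ``On the expressive power of Datalog: Tools and a case study,'' \emph{Journal of Computer and System Sciences}, vol.~51, no.~1, pp.~110--134, 1995.

\bibitem{OD}
A.~\'O~Conghaile and A.~Dawar, ``Game comonads \& generalised quantifiers,'' \emph{Logical Methods in Computer Science}, vol.~20, no.~3, pp.~8:1--8:31, 2024. arXiv:2006.16039.

\bibitem{Otto}
M.~Otto, \emph{Bounded Variable Logics and Counting: A Study in Finite Models}, Lecture Notes in Logic, vol.~9. Springer, 1997.

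\end{thebibliography}

\end{document}
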